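\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\OM}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\du}{\dot u}
\newcommand{\ep}{\varepsilon}

\title{A Short Proof of Global Existence and Exponential Decay for Compressible Navier-Stokes Equations in Bounded Domains with Large Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei and Xiong proved that the barotropic compressible Navier-Stokes equations with Navier-slip boundary conditions in a simply connected bounded planar domain have global, exponentially decaying weak solutions when the bulk viscosity $\nu$ is large. The initial data may be large and may contain vacuum. We give a short proof of this theorem. Two energy estimates and an interpolation show that the effective viscous flux is $O(\nu^{1/2})$ in $L^1(0,\infty;L^\infty)$, and this bounds the density. The Green function representation, the commutator estimate, the weighted momentum estimate and the Bogovskii operator of the original proof are not needed. We also find that the density exceeds its initial supremum by at most a factor $1+O(\nu^{-1/2})$.
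\end{abstract}

\section{Introduction and main results}

Let $\OM\subset\mathbb R^2$ be a bounded, simply connected domain of class $C^{2,1}$. The density $\rho\ge0$ and the velocity $u=(u^1,u^2)$ of a viscous barotropic fluid in $\OM$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\div u+\na P=0.
\end{cases}
\end{equation}
Here $P=\rho^\gamma$ with $\gamma>1$, and the viscosity coefficients are constants with $\mu>0$ and $\mu+\lambda\ge0$. We keep $\mu$ fixed and regard
\[
\nu\triangleq2\mu+\lambda
\]
as a large parameter. The initial conditions, with the total mass normalized as in \cite{LX}, are
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0,\qquad \int_\OM\rho_0\,dx=1.
\end{equation}
On the boundary we impose the Navier-slip conditions
\begin{equation}\label{bc}
u\cdot n=0,\qquad \curl u=-Au\cdot n^\bot\qquad\text{on }\pa\OM,
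\end{equation}
where $n$ is the outer unit normal, $n^\bot=(-n_2,n_1)$, $\curl u=\pa_1u^2-\pa_2u^1$, and $A\ge0$ is smooth.

Global solutions of \eqref{ns} near a constant state were constructed by Matsumura--Nishida \cite{MN} and, for discontinuous data, by Hoff \cite{H}. Weak solutions of arbitrary finite energy are due to Lions \cite{L} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. Classical solutions with vacuum and small energy were obtained by Huang--Li--Xin \cite{HLX}, and under slip conditions by Cai--Li \cite{CL}.

In two dimensions, a large bulk viscosity can replace the smallness of the data. Danchin--Mucha \cite{DM} showed this on the torus, assuming a bound on $\nu^{1/2}\|\div u_0\|_{L^2}$, and Danchin--Wang \cite{DW} proved exponential decay. Lei--Xiong removed the assumption on $\div u_0$ for the torus \cite{LX1}, for bounded domains \cite{LX} and for the plane \cite{LX3}. See also \cite{WWZ} for convex domains and \cite{LL} for the half-plane. The proof in \cite{LX} rests on the pointwise representation of the effective viscous flux due to Fan--Li--Li \cite{FLL}. Two recent papers on related systems in bounded domains use other tools. For density-dependent viscosity, Fan--Jiang--Li--L\"u \cite{FJLL} use a variational commutator identity. For heat-conducting flows with large bulk viscosity, Lei--Song \cite{LS} use a Jacobian estimate derived from Wente's inequality. Our purpose is to prove the main theorem of \cite{LX} without any of these tools.

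We use the following notation. Integrals with no indicated domain are taken over $\OM$, $\ol f$ is the mean of $f$, and $\|\cdot\|_p$ is the norm of $L^p=L^p(\OM)$. We put
\[
\na^\bot\triangleq(-\pa_2,\pa_1),\qquad \dot f=D_tf\triangleq f_t+u\cdot\na f,\qquad \omega\triangleq\curl u,
\]
and fix $W^{2,\infty}$ extensions to $\OM$ of $n$ and of $\beta\triangleq An^\bot$. On $V\triangleq\{v\in H^1: v\cdot n=0\text{ on }\pa\OM\}$ we define the form
\[
a(v,\phi)\triangleq\int\big(\nu\div v\div\phi+\mu\curl v\curl\phi\big)dx+\mu\int_{\pa\OM}Av\cdot\phi\,ds.
\]

\begin{definition}\label{def}
A weak solution of \eqref{ns}--\eqref{bc} is a pair $0\le\rho\in L^\infty(\OM\times(0,\infty))$, $u\in L^2(0,\infty;V)$ such that
\begin{gather*}
\int_0^\infty\!\!\int\rho(\varphi_t+u\cdot\na\varphi)\,dxdt+\int\rho_0\varphi(0)\,dx=0,\\
\int_0^\infty\!\!\int\big(\rho u\cdot(\phi_t+u\cdot\na\phi)+P\div\phi\big)dxdt+\int\rho_0u_0\cdot\phi(0)\,dx=\int_0^\infty a(u,\phi)\,dt
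\end{gather*}
for all functions $\varphi$ and vector fields $\phi$ in $C^1_c(\ol\OM\times[0,\infty))$ with $\phi\cdot n=0$ on $\pa\OM$.
\end{definition}

\begin{theorem}\label{main}
Let $0\le\rho_0\in L^\infty$ have unit mass and let $u_0\in V$. There are positive constants $\nu_1$ and $C_*$, depending only on $\OM$, $A$, $\mu$, $\gamma$, $\|\rho_0\|_\infty$ and $\|\na u_0\|_2$, with the following property. For $\nu\ge\nu_1$, the problem \eqref{ns}--\eqref{bc} has a weak solution such that
\begin{equation}\label{t1}
0\le\rho\le e^{C_*\nu^{-1/2}}\|\rho_0\|_\infty\le\tfrac32\|\rho_0\|_\infty\qquad\text{in }\OM\times[0,\infty),
\end{equation}
and, for all $T<\infty$ and $1\le p<\infty$,
\begin{equation}\label{t2}
\begin{cases}
\rho\in C([0,\infty);L^p),\qquad u\in L^2(0,\infty;H^1)\cap L^\infty(0,\infty;H^1),\\
\sqrt t\,u_t\in L^2(0,T;L^2),\qquad \sqrt t\,\na u\in L^\infty(0,T;L^p).
\end{cases}
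\end{equation}
For each $s\in[1,\infty)$ there are $C,K_0>0$, depending only on $s$ and the quantities listed above, such that
\begin{equation}\label{t3}
\|\rho(t)-\ol{\rho_0}\|_s+\|\na u(t)\|_s+\|\sqrt\rho\,\du(t)\|_2\le Ce^{-K_0t/\nu}\qquad\text{for }t\ge1.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{LX}. The density bound stated there is $2\|\rho_0\|_\infty\exp\big(\frac{\gamma-1}{\gamma|\OM|}E_0\big)$, where $E_0$ is the initial energy, and \eqref{t3} is stated for $\nu$ above a threshold that depends on $s$. The further theorems of \cite{LX}, on more regular solutions and on the incompressible limit, are not treated here.
\end{remark}

Let us explain the proof. In terms of the effective viscous flux $G$, the momentum equation reads
\begin{equation}\label{G}
\rho\du=\na G+\mu\na^\bot\omega,\qquad G\triangleq\nu\div u-(P-\ol P).
\end{equation}
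The pressure part of $\div u$ can only decrease the $L^q$ norms of $\rho$. Hence it suffices to show that $\int_0^\infty\|G\|_\infty dt=o(\nu)$. Three observations make this short.

First, the initial layer can be crossed by interpolation. Since $\div u_0$ is not small, the energy estimates give only $\|G\|_{L^1(0,1;W^{1,3})}\le\nu^{C}$, with a large exponent $C$. But they also give $\|G\|_{L^1(0,1;H^1)}\le C(\log\nu)^{1/2}$. In two dimensions an arbitrarily small power of the first norm is enough to reach $L^\infty$. This replaces the representation formula and the estimates that serve it in \cite[Lemmas 3.4, 3.7 and 3.8]{LX}.

Second, in the estimate of $\du$ we pair $\na\dot G$ with $u_t+u\div u$ instead of $\du$. This field is tangent to the boundary, and its divergence is $\nu^{-1}\dot G$ up to harmless terms. No boundary integral containing $G$ appears, and the estimate closes without Gr\"onwall's inequality.

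Third, Poincar\'e's inequality for $G$ already controls $P-\ol P$. A linear combination of the energy estimates is therefore a Lyapunov functional. It gives both the short-time bound and the decay \eqref{t3}.

Much of what we use is known. The two energy estimates go back to Hoff \cite{H}. Lemma \ref{first} is essentially \cite[Lemma 3.6]{LX}, which follows Desjardins \cite{D} and Danchin--Mucha \cite{DM}, and we include its proof. The polynomial bound for $\du$ is in \cite[Lemma 4.1]{LX}, where it is derived after the density bound. The dissipation functional of \cite{DM} also contains $P-\ol P$. Bounding the density through $\|G\|_\infty$ is the method of \cite{H,HLX} for small energy, and of \cite{LX3} for large $\nu$ in the plane. Playing a sharp weak norm against a crude strong one is the principle of the Brezis--Wainger inequality \cite{BW}, and crude higher-order bounds also appear in \cite{FJLL,LS}.

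Section 2 lists the standard facts that we need. Section 3 contains the density bound and the decay. Section 4 gives the estimate that continues the approximate solutions, and Section 5 passes to the limit.

\section{Preliminaries}

We call $(\rho,u)$ a \emph{regular solution} on $[0,T]$ if it satisfies \eqref{ns} almost everywhere and \eqref{ic}--\eqref{bc} in the sense of traces, if $\log\rho\in L^\infty(0,T;W^{1,3})$, and if $u$ belongs to
\[
\mathcal X_T\triangleq\big\{u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,3}):\ u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\big\}.
\]
In that case $\rho_t\in L^\infty(0,T;L^3)$, $\rho$ is continuous on $\ol\OM\times[0,T]$, and $(\log\rho,u)$ is weakly continuous in time with values in $W^{1,3}\times H^2$. The equation $D_t\log\rho=-\div u$ and its gradient give
\begin{equation}\label{transport}
\frac d{dt}\|\log\rho\|_{W^{1,3}}\le C\|\na u\|_\infty\|\log\rho\|_{W^{1,3}}+C\|\div u\|_{W^{1,3}}.
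\end{equation}

Local existence in this class is routine; compare \cite{CCK}. The appendix gives the argument for the boundary conditions \eqref{bc}.

\begin{lemma}\label{local}
Let $u_0$ satisfy \eqref{bc} and let $\|\log\rho_0\|_{W^{1,3}}+\|u_0\|_{H^2}\le R_0$. Then there is a regular solution on $[0,T_0]$, where $T_0>0$ depends only on $R_0$, $\OM$, $A$, $\mu$, $\nu$ and $\gamma$.
\end{lemma}

We need the Gagliardo--Nirenberg inequality with the growth of its constant; see \cite[Lemma 2.3]{FLL}.

\begin{lemma}\label{gn}
For $2\le p<\infty$ and $f\in H^1$ we have $\|f\|_p\le C(\OM)\sqrt p\,\|f\|_2^{2/p}\|f\|_{H^1}^{1-2/p}$.
\end{lemma}

The next lemma restates the $L^p$ theory of the Dirichlet and Neumann problems for the Laplacian \cite{Gr,NS}.

\begin{lemma}\label{ell}
Let $k\in\{0,1\}$, $2\le p<\infty$ and $v\in V$. Then
\begin{equation}\label{dc}
\|v\|_{W^{k+1,p}}\le C\big(\|\div v\|_{W^{k,p}}+\|\curl v\|_{W^{k,p}}\big).
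\end{equation}
If $\pi,\zeta\in H^1$ satisfy $\na\pi+\mu\na^\bot\zeta=f$, $\ol\pi=0$, and $\zeta=-\beta\cdot v$ on $\pa\OM$, then
\begin{equation}\label{hodge}
\|\pi\|_{W^{k+1,p}}+\|\zeta\|_{W^{k+1,p}}\le C\big(\|f\|_{W^{k,p}}+\|v\|_{W^{k+1,p}}\big).
\end{equation}
The constants depend only on $p$, $\OM$, $A$ and $\mu$.
\end{lemma}

\begin{proof}
Since $\OM$ is simply connected, $v=\na\varphi+\na^\bot\psi$, where $\Delta\varphi=\div v$, $\Delta\psi=\curl v$, and $\pa_n\varphi=\psi=0$ on $\pa\OM$. This gives \eqref{dc}. The function $z=\zeta+\beta\cdot v\in H^1_0$ solves $\mu\Delta z=\curl\big(f+\mu\na^\bot(\beta\cdot v)\big)$. This bounds $\zeta$, and then $\na\pi=f-\mu\na^\bot\zeta$ bounds $\pi$.
\end{proof}

In particular, $a$ is coercive on $V$. The associated self-adjoint operator is $\Lambda=-\nu\na\div-\mu\na^\bot\curl$, defined on the $H^2$ fields that satisfy \eqref{bc}, and
\begin{equation}\label{lame}
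\|v\|_{W^{2,p}}\le C(\nu)\|\Lambda v\|_p\qquad(p=2,3).
\end{equation}

The last two lemmas serve only to construct the solution and play no part in Section 3. The first is an inequality of Beale--Kato--Majda type; see \cite[Lemma 2.4]{FLL}.

\begin{lemma}\label{bkm}
If $v\in V\cap W^{2,3}$ and $\curl v\equiv0$, then
\[
\|\na v\|_\infty\le C\|\div v\|_\infty\log\big(e+\|\na^2v\|_3\big)+C\|\na v\|_2+C.
\]
\end{lemma}

The second is the renormalization theorem of DiPerna--Lions \cite{DL} (see also \cite[Chapter 6]{NS}), applied after extending $\rho$ by zero and $u$ as an $H^1$ field.

\begin{lemma}\label{renorm}
Let $0\le\rho\in L^\infty(\OM\times(0,\infty))$ and $u\in L^2(0,\infty;V)$ satisfy the first identity of Definition \ref{def}. Then $\rho\in C([0,\infty);L^p)$ for all $p<\infty$, and for every $T>0$,
\[
\int\rho\log\rho\,(T)\,dx+\int_0^T\!\!\int\rho\div u\,dxdt=\int\rho_0\log\rho_0\,dx.
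\]
\end{lemma}

\section{A Priori Estimates (I): Upper Bound of the Density}

In this section $\nu\ge2$, and $(\rho,u)$ is a regular solution on $[0,T]$ with $\|\rho_0\|_\infty+\|\na u_0\|_2\le M$. Positive constants $C$ and $c$ depend only on $\OM$, $A$, $\mu$, $\gamma$ and $M$. In particular, they do not depend on $\nu$, $T$ or $\inf\rho_0$.

\begin{proposition}\label{prop}
There is a constant $C_*=C_*(\OM,A,\mu,\gamma,M)$ such that, if
\begin{equation}\label{boot}
\rho\le2\|\rho_0\|_\infty\qquad\text{in }\OM\times[0,T],
\end{equation}
then
\begin{equation}\label{goal}
\int_0^T\|G\|_\infty\,dt\le C_*\nu^{1/2}\qquad\text{and}\qquad \rho\le e^{C_*\nu^{-1/2}}\|\rho_0\|_\infty\quad\text{in }\OM\times[0,T].
\end{equation}
\end{proposition}

We assume \eqref{boot} until the end of the section, where the proposition is proved. Define
\begin{gather*}
E\triangleq\int\Big(\frac12\rho|u|^2+\frac{\rho^\gamma-\ol\rho^{\,\gamma}}{\gamma-1}\Big)dx,\qquad
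D\triangleq a(u,u),\qquad N\triangleq D+\int\rho|\du|^2dx,\\
X\triangleq\frac1\nu\|G\|_2^2+\mu\|\omega\|_2^2+\mu\int_{\pa\OM}A|u|^2ds,\qquad Y\triangleq e+X,\\
H\triangleq\|\du\|_{H^1},\qquad g\triangleq\|G\|_{W^{1,3}}+\|\omega\|_{W^{1,3}}.
\end{gather*}
Note that $\ol\rho=1/|\OM|$, $\ol G=0$, and $\|u\|_{H^1}^2\le CD$ by \eqref{dc}. Testing \eqref{G} with $u$ gives the energy identity and its usual consequence:
\begin{equation}\label{energy}
E'+D=0,\qquad \sup_{[0,T]}E+\int_0^TD\,dt\le C.
\end{equation}

We begin with the inequalities that hold at each fixed time.

\begin{lemma}\label{static}
For $2\le p<\infty$,
\begin{gather}
\|\rho-\ol\rho\|_2^2+\|P-\ol P\|_2^2\le CE,\qquad X\le C(D+E),\qquad D\le C(X+E)\le CY,\label{s1}\\
\|G\|_{H^1}^2+\|\omega\|_{H^1}^2\le CN,\qquad E\le C\nu N,\label{s2}\\
\|\na u\|_4^4+\nu\|\div u\|_4^4\le CYN,\label{s3}\\
\|\na u\|_p\le C(p)\big(N^{1/2}+\nu^{-1}E^{1/p}\big),\qquad g\le C\big(N^{1/4}H^{1/2}+\|\na u\|_3\big).\label{s4}
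\end{gather}
\end{lemma}

\begin{proof}
For $0\le r\le2M$, the quantity $r^\gamma-\ol\rho^{\,\gamma}-\gamma\ol\rho^{\,\gamma-1}(r-\ol\rho)$ is comparable to $(r-\ol\rho)^2$. So $E$ is comparable to $\|\sqrt\rho u\|_2^2+\|\rho-\ol\rho\|_2^2$. The norms $\|\rho-\ol\rho\|_2$ and $\|P-\ol P\|_2$ are also comparable, because $\|P-\ol P\|_2\le\|P-\ol\rho^{\,\gamma}\|_2$ and
\[
\ol\rho^{\,\gamma-1}\|\rho-\ol\rho\|_2^2\le\int(P-\ol\rho^{\,\gamma})(\rho-\ol\rho)\,dx=\int(P-\ol P)(\rho-\ol\rho)\,dx.
\]
With the definition of $G$, this proves \eqref{s1}.

By \eqref{G} and Lemma \ref{ell},
\[
\|G\|_{W^{1,p}}+\|\omega\|_{W^{1,p}}\le C(p)\big(\|\rho\du\|_p+\|\na u\|_p\big).
\]
For $p=2$ this is the first bound in \eqref{s2}. The second follows from $\|P-\ol P\|_2^2\le2\nu D+2\|G\|_2^2$. For $p=3$ we get the bound on $g$, since $\|\rho\du\|_3^2\le\|\rho\du\|_2\|\rho\du\|_6$.

Finally, $\|P-\ol P\|_p^p\le C(p)E$ by \eqref{boot} and \eqref{s1}. So \eqref{dc}, \eqref{s2} and Sobolev's inequality give the bound on $\|\na u\|_p$. Likewise \eqref{s3} follows from \eqref{dc} and
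\[
\nu\|\div u\|_4^4+\|\omega\|_4^4\le C\nu^{-3}\big(\|G\|_2^2\|G\|_{H^1}^2+E\big)+C\|\omega\|_2^2\|\omega\|_{H^1}^2\le CYN.\qedhere
\]
\end{proof}

\begin{lemma}\label{first}
We have
\begin{equation}\label{e1}
X'+N\le CDY\log Y.
\end{equation}
Consequently, for every $\tau\in[0,T]$,
\begin{equation}\label{log}
\sup_{[\tau,T]}\log Y+\int_\tau^T\frac NY\,dt\le C\log Y(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ep=1/\log Y\in(0,1]$. H\"older's inequality, \eqref{energy}, Lemma \ref{gn} and $D\le CY$ give Desjardins' inequality in the form
\[
\|\sqrt\rho u\|_4^4\le\|\sqrt\rho u\|_2^{2-2\ep}\|\sqrt\rho u\|_{2+2/\ep}^{2+2\ep}\le C(D/\ep)^{1+\ep}\le CD\log Y.
\]
Test \eqref{G} with $u_t\in V$. Since $\nu\div u_t=G_t+P_t-\ol P\,'$, $\ol G=0$ and $P_t=-\div(Pu)-(\gamma-1)P\div u$, we obtain
\[
\frac12X'+\int\rho|\du|^2dx=\int\rho\du\cdot(u\cdot\na u)\,dx-\frac1\nu\int P\big(u\cdot\na G-(\gamma-1)G\div u\big)dx.
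\]
By \eqref{s2} and \eqref{s3}, the right side is at most
\[
CN^{3/4}(DY\log Y)^{1/4}+CN^{1/2}D^{1/2}\le\tfrac12N+CDY\log Y.
\]
Adding $D$ to both sides proves \eqref{e1}. Thus $(\log Y)'+N/Y\le CD\log Y$, and \eqref{log} follows from Gr\"onwall's inequality and \eqref{energy}.
\end{proof}

To estimate $\du$, we split it as
\[
\du=w+b,\qquad w\triangleq u_t+u\div u,\qquad b\triangleq u\cdot\na u-u\div u.
\]
The two parts satisfy
\begin{equation}\label{w}
w\cdot n=0\ \text{ on }\pa\OM,\qquad \div w=D_t\div u+(\div u)^2,\qquad |\div b|\le C|\na u|^2.
\end{equation}

\begin{lemma}\label{second}
The function $F\triangleq\int\big(\rho|\du|^2-2b\cdot\na G\big)dx$ satisfies
\begin{equation}\label{e2}
|F-N|\le\tfrac12N+CY^2D,\qquad F'+cH^2\le CY^2N.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{static}, $\int|b||\na G|\,dx\le C\|u\|_4\|\na u\|_4\|\na G\|_2\le CD^{1/2}Y^{1/4}N^{3/4}$. Young's inequality and $D\le CY$ give the first bound.

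\emph{Step 1: an identity for $F'$.} We use the rules
\[
D_t\pa_jf=\pa_j\dot f-\pa_ju\cdot\na f,\qquad \frac d{dt}\int f\,dx=\int(\dot f+f\div u)\,dx,
\]
and write $O(R)$ for any term bounded by a constant times
\[
R\triangleq\int\big(|\du||\na u|+|u||\na\du|+|u||\na u|^2\big)\big(|\na G|+|\na\omega|\big)dx.
\]
Put $m=\rho\du=\na G+\mu\na^\bot\omega$. Then
\begin{align*}
\frac12\frac d{dt}\int\rho|\du|^2dx&=\int\du\cdot(\dot m+m\div u)\,dx=\int\du\cdot\big(\na\dot G+\mu\na^\bot\dot\omega\big)dx+O(R),\\
\frac d{dt}\int b\cdot\na G\,dx&=\int b\cdot\na\dot G\,dx+O(R).
\end{align*}
Subtract the two lines and integrate by parts. The field $w=\du-b$ is tangent to $\pa\OM$. So is $u$, which allows us to apply $D_t$ to the boundary condition $\omega=-\beta\cdot u$. We find
\begin{equation}\label{id}
\frac12F'=-\int\dot G\div w\,dx-\mu\int\dot\omega\curl\du\,dx-\mu\int_{\pa\OM}(\du\cdot n^\bot)D_t(\beta\cdot u)\,ds+O(R).
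\end{equation}

Here is why \eqref{id} is valid for a regular solution. We have $\du,b,m\in L^2(0,T;H^1)$ and $b_t,G_t,\omega_t\in L^2(0,T;L^2)$, and \eqref{hodge} gives $G,\omega\in L^2(0,T;H^2)$. In particular $F$ is continuous. Let a superscript $\delta$ denote mollification in time, and keep the operator $D_t$ unchanged. Then $m^\delta=\na G^\delta+\mu\na^\bot\omega^\delta$, while $w^\delta\cdot n=0$ and $\omega^\delta=-\beta\cdot u^\delta$ on $\pa\OM$. So the calculation above is legitimate for $\int(|m^\delta|^2/\rho-2b^\delta\cdot\na G^\delta)\,dx$, and it produces one extra term,
\[
\int\big(m^\delta/\rho-\du^\delta\big)\cdot\big(D_tm^\delta+m^\delta\div u\big)dx.
\]
In $L^2_{\rm loc}(0,T;L^2)$ the first factor is $O(\delta)$, because $\rho_t\in L^\infty(0,T;L^3)$ and $m\in L^2(0,T;L^6)$, and the second is $o(1/\delta)$. All other terms converge in $L^1_{\rm loc}(0,T)$, so \eqref{id} follows as $\delta\to0$.

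\emph{Step 2: estimates.} Put $z=YN^{1/2}$, so that $\|u\|_\infty^2+\|\na u\|_4^2\le Cz$ by \eqref{s3}. From \eqref{w} and $\dot P=-\gamma P\div u$ we get
\[
\dot G=\nu\div w-\nu(\div u)^2+\gamma P\div u+\ol P\,'.
\]
The last term is constant in space, and $\int\div w\,dx=0$. Hence, by \eqref{s3} and \eqref{w},
\[
-\int\dot G\div w\,dx\le-\frac\nu2\|\div w\|_2^2+\nu\|\div u\|_4^4+CD\le-\frac12\|\div\du\|_2^2+Cz^2.
\]
Next, $\dot\omega=\curl\du-\omega\div u$, and $D_t(\beta\cdot u)=A\du\cdot n^\bot+(u\cdot\na\beta)\cdot u$ on $\pa\OM$. Since $A\ge0$, the trace theorem shows that the second and third terms of \eqref{id} add up to at most
\[
-\mu\|\curl\du\|_2^2+CHz.
\]
For $R$, use H\"older's inequality with exponents $6$, $2$, $3$, and then \eqref{s4}:
\[
R\le C(H+z)\|\na u\|_2\,g\le C(H+z)\big(z^{1/2}H^{1/2}+z\big)\le\ep H^2+C(\ep)z^2\qquad(\ep>0).
\]
Finally, as in \cite{CL}, applying $D_t$ to $u\cdot n=0$ shows that $\du+((u\cdot\na n)\cdot u)n\in V$. The added field has $H^1$ norm at most $Cz$, so \eqref{dc} yields
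\[
H\le C\big(\|\div\du\|_2+\|\curl\du\|_2+z\big).
\]
Insert these bounds into \eqref{id} and take $\ep$ small. This gives $F'+cH^2\le Cz^2$.
\end{proof}

We now add up the three differential inequalities.

\begin{lemma}\label{lyap}
Let $t_1=\min\{1,T\}$. Then
\begin{equation}\label{short}
\sup_{[0,T]}Y+\sup_{[0,t_1]}tN+\int_0^{t_1}\big(N+tH^2\big)dt\le\nu^C.
\end{equation}
If $T\ge1$, then with $\alpha=c/\nu$ for a suitable $c$,
\begin{equation}\label{long}
\sup_{[1,T]}e^{2\alpha t}(N+E)+\int_1^Te^{2\alpha t}\big(N+H^2\big)dt\le C.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau\in[0,T)$ and let $y=\sup_{[\tau,T]}Y$. On $[\tau,T]$ we have
\[
F'+cH^2\le Cy^2N,\qquad X'+N\le Cy^2D,\qquad E'+D=0.
\]
Set $L\triangleq F+Ky^2X+K^2y^4E$. If the constant $K$ is large enough, these inequalities, \eqref{s1} and the first part of \eqref{e2} give
\begin{equation}\label{L}
L'+N+cH^2\le0,\qquad \tfrac12N+E\le L\le Cy^4(N+E).
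\end{equation}
Integrating the inequality for $X$ shows that $\int_\tau^TN\,dt\le Cy^2$. Multiplying the inequality for $L'$ by $t-\tau$, we therefore obtain
\begin{equation}\label{smooth}
(t-\tau)L(t)+c\int_\tau^t(r-\tau)H^2\,dr\le\int_\tau^tL\,dr\le Cy^6\qquad\text{for }\tau\le t\le\min\{\tau+1,T\}.
\end{equation}

First take $\tau=0$. Since $Y(0)\le C\nu$, \eqref{log} gives $y\le\nu^C$, and \eqref{short} follows.

If $T\ge1$, use \eqref{energy} to choose instead $\tau\in[0,\frac12]$ with $D(\tau)\le C$. Now $Y(\tau)\le C$, so $y\le C$ by \eqref{log} and $L(1)\le C$ by \eqref{smooth}. Moreover $L\le C\nu N$ by \eqref{L} and \eqref{s2}. We can thus choose $\alpha=c/\nu\le1$ with $2\alpha L\le N/2$. Then $(e^{2\alpha t}L)'+e^{2\alpha t}(N/2+cH^2)\le0$, which proves \eqref{long}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Sobolev's inequality and \eqref{s4},
\[
\|G\|_\infty\le Cg,\qquad g\le C\big(N^{1/4}H^{1/2}+N^{1/2}+\nu^{-1}E^{1/3}\big).
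\]
If $T>1$, then \eqref{long} and the Cauchy--Schwarz inequality give
\begin{equation}\label{g1}
\int_1^Tg\,dt\le C\alpha^{-1/2}+C(\nu\alpha)^{-1}\le C\nu^{1/2}.
\end{equation}
On $(0,t_1)$ we have two bounds. Since $N^{1/4}H^{1/2}\le N+tH^2+t^{-1/2}$, \eqref{short} provides a constant $C_1\ge1$ with
\begin{equation}\label{g2}
\int_0^{t_1}g\,dt\le\nu^{C_1}.
\end{equation}
Since $Y\le C(1+D)$, we get from \eqref{s2}, \eqref{log} and \eqref{energy} that
\[
\int_0^{t_1}\|\na G\|_2\,dt\le C\Big(\int_0^{t_1}\frac NY\,dt\Big)^{1/2}\Big(\int_0^{t_1}Y\,dt\Big)^{1/2}\le C(\log\nu)^{1/2}.
\]
Take $\theta=1/(4C_1)$ and $1/p=(1-\theta)/2+\theta/3$. The exponent $p>2$ does not depend on $\nu$, and $\|G\|_\infty\le C\|\na G\|_p\le C\|\na G\|_2^{1-\theta}g^\theta$. By H\"older's inequality in time,
\[
\int_0^{t_1}\|G\|_\infty\,dt\le C(\log\nu)^{1/2}\nu^{1/4}\le C\nu^{1/2}.
\]
Together with \eqref{g1}, this is the first part of \eqref{goal}.

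For $q>1$ we have $\int\rho^q(P-\ol P)\,dx=\int(P^{q/\gamma}-\ol P^{\,q/\gamma})(P-\ol P)\,dx\ge0$. The continuity equation therefore gives
\[
\frac d{dt}\int\rho^qdx=-\frac{q-1}\nu\int\rho^q\,(G+P-\ol P)\,dx\le\frac q\nu\|G\|_\infty\int\rho^qdx.
\]
Hence $\|\rho(t)\|_q\le e^{C_*\nu^{-1/2}}\|\rho_0\|_q$, and we let $q\to\infty$.
\end{proof}

\section{A Priori Estimates (II): Higher Order Estimates}

From now on we fix
\[
\nu\ge\nu_1\triangleq\max\big\{2,\ \mu,\ (C_*/\log\tfrac32)^2\big\}.
\]
Proposition \ref{prop} then improves the factor $2$ in \eqref{boot} to $\frac32$. Since $\rho$ is continuous, \eqref{boot} and all the estimates of Section 3 hold for every regular solution with $\|\rho_0\|_\infty+\|\na u_0\|_2\le M$.

\begin{proposition}\label{global}
Let $(\rho_0,u_0)$ be as in Lemma \ref{local}, with $\|\rho_0\|_\infty+\|\na u_0\|_2\le M$. Then there is a solution on $[0,\infty)$ that is regular on every bounded interval.
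\end{proposition}

\begin{proof}
Let $T_0$ be given by Lemma \ref{local} and fix $T_1>T_0$. Consider a regular solution on $[0,T]$ with $T_0\le T\le T_1$. In this proof constants may depend on $\nu$, $T_0$, $T_1$ and the data, but not on $T$.

Put $Z=e+\|\log\rho\|_{W^{1,3}}$. Following the splitting in \cite{SWZ}, let $v\in V$ be the gradient field with $\nu\div v=P-\ol P$. Then $u-v$ has divergence $G/\nu$ and curl $\omega$, so \eqref{dc} gives
\[
\|v\|_{W^{2,3}}\le CZ,\qquad \|u-v\|_{W^{2,3}}\le Cg,\qquad \|u-v\|_{H^2}\le CN^{1/2}.
\]
By Lemma \ref{bkm}, $\|\na u\|_\infty\le C(g+\log Z)$. Thus \eqref{transport} yields $Z'\le C(1+g)Z\log Z$, and $Z\le C$ by \eqref{g1} and \eqref{g2}. Lemma \ref{lyap} now gives $\|u(T)\|_{H^2}\le C$. Therefore Lemma \ref{local} extends the solution beyond $T$ by a step that is independent of $T$. After finitely many steps we pass $T_1$, which was arbitrary.
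\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{Approximation.} Take $M=\|\rho_0\|_\infty+\|\na u_0\|_2+1$. With $\Delta_{\rm N}$ the Neumann Laplacian, set
\[
\rho_{0,k}=\Big(1-\frac1k\Big)e^{\Delta_{\rm N}/k}\rho_0+\frac1k\,\ol{\rho_0},\qquad u_{0,k}=e^{-\Lambda/k}u_0.
\]
The functions $\rho_{0,k}\in W^{1,3}$ have unit mass, lie between $\ol{\rho_0}/k$ and $\|\rho_0\|_\infty$, and converge to $\rho_0$ in $L^2$. The fields $u_{0,k}\in H^2$ satisfy \eqref{bc} and converge to $u_0$ in $H^1$. For large $k$, Proposition \ref{global} gives global solutions $(\rho_k,u_k)$ with these data.

These solutions satisfy \eqref{t1} by Proposition \ref{prop}. By \eqref{energy}, Lemmas \ref{static} and \ref{lyap}, and the inequality $\|u_t\|_2\le H+C\|\na u\|_4^2$, the norms of $u_k$ listed in \eqref{t2} are bounded uniformly in $k$. Also $G_k$ and $\omega_k$ are bounded in $L^2(0,\infty;H^1)$. For $s\ge2$ and $t\ge1$, \eqref{s1}, \eqref{s4} and \eqref{long} bound the left side of \eqref{t3} by
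\[
C(s)\big(N^{1/2}+E^{1/s}\big)\le C(s)e^{-2\alpha t/s}.
\]
So \eqref{t3} holds with constants independent of $k$ and $\nu$. The case $s<2$ follows from the case $s=2$.

\emph{Compactness.} The derivatives $\pa_t\rho_k$ are bounded in $L^\infty(0,\infty;(H^1)')$. By the Arzel\`a--Ascoli theorem there is a subsequence such that, for all $0<\tau<T<\infty$ and $p<\infty$,
\[
\rho_k\to\rho\ \text{ in }C([0,T];(H^1)'),\qquad u_k\to u\ \text{ in }C([\tau,T];L^p)\cap L^p(\OM\times(0,T)).
\]
Moreover $\rho_k(t)\rightharpoonup\rho(t)$ weakly-$*$ in $L^\infty$ for each $t$, and $u_k\rightharpoonup u$ in $L^2(0,\infty;V)$. Hence $(\rho,u)$ satisfies the first identity of Definition \ref{def}, and Lemma \ref{renorm} gives $\rho\in C([0,\infty);L^p)$.

Strong convergence of the densities follows from Lions' argument \cite{L}. Subtracting the identities of Lemma \ref{renorm} for $\rho_k$ and $\rho$, we get
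\[
\int(\rho_k\log\rho_k-\rho\log\rho)(T)\,dx+\int_0^T\!\!\int(\rho_k-\rho)\div u_k\,dxdt\to0.
\]
By convexity, the first term has nonnegative lower limit. In the second we insert
\[
\nu\div u_k=(G_k-\ol{P_k})+\rho^\gamma+(\rho_k^\gamma-\rho^\gamma).
\]
The first summand is bounded in $L^2(0,T;H^1)$ and the second is fixed, so their contributions tend to zero. It follows that
\[
\int_0^T\!\!\int|\rho_k-\rho|^{\gamma+1}dxdt\le\int_0^T\!\!\int(\rho_k-\rho)(\rho_k^\gamma-\rho^\gamma)\,dxdt\to0.
\]

We can now pass to the limit in the second identity of Definition \ref{def}, so $(\rho,u)$ is a weak solution. It also satisfies \eqref{bc} in the sense of traces, because $\omega_k+\beta\cdot u_k$ is bounded in $L^2(0,\infty;H_0^1)$. Finally, $\sqrt{\rho_k}\,\du_k\rightharpoonup\sqrt\rho\,\du$ in $L^2(\OM\times(\tau,T))$, and \eqref{t1}--\eqref{t3} follow by weak lower semicontinuity. As usual, $\sqrt\rho\,\du$ is defined only for almost every $t$, and we take a representative for which \eqref{t3} holds for all $t\ge1$. \qed

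\appendix
\section{Proof of Lemma \ref{local}}

Constants $C_0$ depend only on the quantities named in the lemma, and constants $C_R$ may also depend on a large number $R$. The time $T\le1$ is taken small in terms of $R$. Let $\mathcal K$ be the set of $v\in\mathcal X_T$ with $v\cdot n=0$ on $\pa\OM$, $v(0)=u_0$ and $\|v\|_{\mathcal X_T}\le R$. It is convex and compact in $C([0,T];H^1)$, and it contains $e^{-t\Lambda}u_0$ if $R\ge C_0$.

Given $v\in\mathcal K$, solve $\rho_t+\div(\rho v)=0$, $\rho(0)=\rho_0$, by characteristics. Since $\int_0^T\|v\|_{W^{2,3}}dt\le R\sqrt T$, \eqref{transport} with $v$ in place of $u$ gives $\|\log\rho\|_{W^{1,3}}\le C_0$. Hence $\|\rho_t\|_3\le C_R$. Interpolating $\|v-u_0\|_{H^1}\le R\sqrt T$ with the $H^2$ bound gives $\|v\|_{W^{1,3}}\le C_0$. Therefore $f=-\rho v\cdot\na v-\na\rho^\gamma$ satisfies
\[
\|f\|_3\le C_0,\qquad \|f_t\|_{V'}\le C_R.
\]
For the second bound, integrate by parts in the terms $\rho v\cdot\na v_t$ and $\na(\rho^\gamma)_t$.

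Now solve the linear problem $\rho u_t+\Lambda u=f$, $u(0)=u_0$, by Galerkin's method in the eigenfunctions of $\Lambda$. The approximations satisfy $\|u_t(0)\|_2\le C_0$. Differentiating in time and testing with $u_t$, we obtain
\[
\frac d{dt}\|\sqrt\rho u_t\|_2^2+2a(u_t,u_t)=2\langle f_t,u_t\rangle-\int\rho_t|u_t|^2dx\le a(u_t,u_t)+C_R\big(1+\|\sqrt\rho u_t\|_2^2\big).
\]
For small $T$ this bounds $u_t$ by $C_0$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Applying \eqref{lame} to the limit gives $\|u\|_{\mathcal X_T}\le C_0$.

With $R\ge C_0$, the map $v\mapsto u$ thus sends $\mathcal K$ into itself. Its graph is closed, because both linear problems have unique solutions. Since $\mathcal K$ is compact, the map is continuous. Schauder's theorem provides a fixed point, which is a regular solution. \qed

\begin{thebibliography}{99}

\bibitem{BW} H. Brezis, S. Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, Comm. Partial Differential Equations 5 (1980), 773--789.

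\bibitem{CL} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier-Stokes equations with slip boundary conditions in 3D bounded domains, Indiana Univ. Math. J. 72 (2023); arXiv:2102.06348.

\bibitem{CCK} Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl. 83 (2004), 243--275.

\bibitem{DM} R. Danchin, P. B. Mucha, Compressible Navier-Stokes equations with ripped density, Comm. Pure Appl. Math. 76 (2023), 3437--3492.

\bibitem{DW} R. Danchin, S. Wang, Exponential decay for inhomogeneous viscous flows on the torus, Z. Angew. Math. Phys. 75 (2024).

\bibitem{D} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier-Stokes equations, Comm. Partial Differential Equations 22 (1997), 977--1008.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

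\bibitem{FJLL} X. Fan, S. Jiang, J. Li, B. L\"u, Global dynamics of large smooth solutions to the two-dimensional compressible Navier-Stokes system with Navier-slip boundary conditions, arXiv:2611.20264.

\bibitem{FLL} X. Fan, J. Li, J. Li, Global existence of strong and weak solutions to 2D compressible Navier-Stokes system in bounded domains with large data and vacuum, Arch. Ration. Mech. Anal. 245 (2022), 239--278. Lemma numbers refer to arXiv:2102.09229.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier-Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{Gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

\bibitem{H} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

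\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier-Stokes equations, Comm. Pure Appl. Math. 65 (2012), 549--585.

\bibitem{LL} Q. Lei, W. Liang, Global existence and incompressible limit for the two-dimensional compressible Navier-Stokes equations in a half-space with large initial data and vacuum, arXiv:2605.29632.

\bibitem{LS} Q. Lei, X. Song, Global existence and incompressible limit of strong solutions for two-dimensional full compressible Navier-Stokes equations with large bulk viscosity and large initial data, arXiv:2612.35437.

\bibitem{LX1} Q. Lei, C. Xiong, Global existence and incompressible limit for compressible Navier-Stokes equations with large bulk viscosity coefficient and large initial data, arXiv:2507.01432.

\bibitem{LX} Q. Lei, C. Xiong, Global existence and incompressible limit for compressible Navier-Stokes equations in bounded domains with large bulk viscosity and large initial data, arXiv:2507.02462.

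\bibitem{LX3} Q. Lei, C. Xiong, Global existence and incompressible limit of the Cauchy problem for 2D compressible Navier-Stokes equations with large bulk viscosity and large initial data, arXiv:2507.02497.

\bibitem{L} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{NS} A. Novotn\'y, I. Stra\v{s}kraba, Introduction to the Mathematical Theory of Compressible Flow, Oxford University Press, 2004.

\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang, A Beale-Kato-Majda blow-up criterion for the 3-D compressible Navier-Stokes equations, J. Math. Pures Appl. 95 (2011), 36--47.

\bibitem{WWZ} S. Wang, G. Wu, X. Zhong, Global weak solutions and incompressible limit to the isentropic compressible Navier-Stokes equations in 2D bounded domains with ripped density and large initial data, arXiv:2507.05608.

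\end{thebibliography}

\end{document}
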